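# Sfermion Pair Production in Polarized γγ Collisions Beyond Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the gluonic corrections to squark pair production by two photons of arbitrary polarization. The virtual and real matrix elements of order $\alpha_s$ are obtained in compact form at all energies. Near threshold, which governs a photon collider close to its kinematic limit, we sum the Coulomb singularities. We determine the energy dependence of the total cross section through third order (N³LO) for identical photon helicities and through second order (NNLO) for opposite helicities. The normalization is computed at one loop, where we correct the published $S$-wave constant, and we add the light-quark part of this constant at two loops. Close to the kinematic limit the corrections favor photon collisions over $e^+e^-$ annihilation.

## I. Introduction

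If scalar partners of the quarks and leptons exist, their masses and charges will have to be measured with few assumptions about the underlying model. Photon collisions suit this task, because gauge invariance fixes the lowest-order production amplitude. Berge, Klasen, and Umeda [1] calculated this amplitude for arbitrary polarization. They showed that backscattered laser photons of identical helicity give a larger cross section than $e^+e^-$ annihilation almost up to the kinematic limit of the photon collider.

Close to this limit, however, the sfermions have a small velocity $\beta$. For squarks the expansion parameter is then $\alpha_s/\beta$, and a leading-order comparison is not reliable.

One-loop QCD corrections were studied in [2]. The full QCD and electroweak corrections were evaluated numerically for unpolarized photons in [3], and analytic one-loop amplitudes for the crossed process, pion Compton scattering, are given in [4]. The leading Coulomb terms were summed in [5]. The running of the potentials and currents of colored scalars was derived in [6], and the two-loop $S$-wave threshold logarithm can be found in [7]. The one-loop $S$-wave constant appears in the stoponium diphoton width [8]. For quarks, the threshold has been calculated at NNLO in photon collisions [9] and at N³LO in annihilation [10,11].

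In this paper we carry the squark line shape for identical helicities to N³LO and that for opposite helicities to NNLO. To our knowledge these results are new, as are the $O(\alpha_s\beta^2)$, one-loop $D$-wave, and two-loop light-quark coefficients derived below. We do not obtain the remaining energy-independent terms of order $\alpha_s^2$ and higher.

Sec. II contains the matrix elements and Sec. III their threshold expansion. The resummation is carried out in Sec. IV. We compare with annihilation in Sec. V and conclude in Sec. VI.

## II. Polarized Amplitudes

We consider one stable squark of charge $ee_{\tilde q}$ and set its pole mass to $m=1$. Both photons couple to the squark line. All other sparticles are decoupled, and electroweak corrections are omitted. We keep the quartic interaction $-\frac{\delta}{2}g_s^2(\tilde q^\dagger T^A\tilde q)^2$, where $\delta=1$ is the supersymmetric $D$-term value, and write $a=C_F\alpha_s$. The one-loop photonic corrections for sleptons follow from $a\to\alpha$.

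The photons have momenta $k_{1,2}$ and polarizations $\epsilon_i=(0,\mathbf e_i)$ transverse to the beams. The squark and antisquark have momenta $p$ and $p'$. We define $s=(k_1+k_2)^2$, $\beta^2=1-4/s$, and

$$c=2\,\mathbf e_1\!\cdot\mathbf e_2,\quad P_i=2p\cdot\epsilon_i,\quad P_i'=-2p'\!\cdot\epsilon_i,\quad \tau_i=2p\cdot k_i,\quad \tau_i'=2p'\!\cdot k_i .$$

The amplitude is $-e^2e_{\tilde q}^2\,[T^{(0)}+\frac{a}{4\pi}T^{(1)}]$, with

$$T^{(0)}=c-P_1P_2\left(\frac1{\tau_1}+\frac1{\tau_2}\right).\tag{1}$$

For two-body kinematics $\tau_1+\tau_2=s$ and $\tau_1\tau_2=s(1+p_T^2)$.

We use the Feynman gauge and an infinitesimal gluon mass $\lambda$. The loop denominators are

$$N_0=l^2-\lambda^2,\quad N=(l+p)^2-1,\quad N'=(l-p')^2-1,\quad N_i=(l+p-k_i)^2-1 .$$

We abbreviate

$$\langle f\rangle=\int\frac{d^dl}{i\pi^{d/2}}\frac f{N_0},\qquad L_i=2(l+p)\cdot\epsilon_i,\qquad U=c+L_1L_2\left(\frac1{N_1}+\frac1{N_2}\right).$$

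Up to a constant, the self-energy is $\Sigma(t)=2(t+1)B(t)$, where

$$B(1-\tau_i)=\langle 1/N_i\rangle=B(1)-b_i,\qquad b_i=\frac{\tau_i\ln\tau_i}{\tau_i-1}.$$

Its on-shell derivative is $\Sigma'=2B(1)+z$ with $z=-4-4\ln\lambda$.

Let $\hat\Sigma_i=[\Sigma(1)-\Sigma(1-\tau_i)]/\tau_i$. For a real photon, the Ward identity fixes each vertex correction of a pole diagram to be $-\hat\Sigma_i$ times that diagram. The self-energy insertion gives $+\hat\Sigma_i$. Adding the gluon exchange between the external legs, the diagrams with photon-gluon seagull vertices, and the quartic bubble, we have

$$\begin{aligned}T^{(1)}={}&\Sigma'T^{(0)}+P_1P_2\sum_i\frac{\hat\Sigma_i}{\tau_i}+\left\langle\frac{[(l+2p)\cdot(l-2p')-\delta N_0]\,U}{NN'}\right\rangle\\&-\sum_{i\ne j}\left\langle\frac1{N_i}\left[\frac{(L_i+P_i)L_j}{N'}+\frac{L_i(L_j+P_j)}{N}+2c\right]\right\rangle .\end{aligned}\tag{2}$$

Since $(l+2p)\cdot(l-2p')=N+N'-N_0-2(s-2)$, the rank-two triangles cancel between the two lines. The remaining triangles are

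$$\left\langle\frac{L_j}{N'N_i}\right\rangle=-\frac{P_jb_i}{\tau_i},\qquad \left\langle\frac{L_i}{NN_i}\right\rangle=-\frac{P_ib_i}{\tau_i},\qquad\left\langle\frac{N_0U}{NN'}\right\rangle=c\,Q,$$

where $Q=\frac4s\arcsin^2\frac{\sqrt s}2-1$ is the scalar loop function familiar from $H\to\gamma\gamma$. The ultraviolet divergence $B(1)$ cancels, and for any polarization

$$T^{(1)}=zT^{(0)}-2(s-2)\left\langle\frac U{NN'}\right\rangle-(1+\delta)\,c\,Q+\sum_i\left(2c+\frac{4P_1P_2}{\tau_i^2}\right)b_i .\tag{3}$$

This is linear in $c$ and $P_1P_2$, so the amplitudes of total helicity $J=0$ and $J=2$ determine it completely.

For $J=0$ we have $c=2$ and $L_1L_2=2(l+p)_T^2$. The identities $N+N'-N_1-N_2=s$ and $s[1+(l+p)_T^2]=N_1N_2-NN'$ give

$$\left\langle\frac U{NN'}\right\rangle=2\sum_i\left(\frac{b_i}s-D_i\right),\qquad D_i=\left\langle\frac1{NN'N_i}\right\rangle .$$

The scalar box [12] can be written as

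$$\mathrm{Re}\,\tau_iD_i=\frac{1-\beta^2}\beta\left[\frac{\pi^2}4-\chi_2(\beta)-\operatorname{artanh}\beta\,\ln\frac{\tau_i}\lambda\right],\qquad\chi_2(\beta)=\sum_{n\ge0}\frac{\beta^{2n+1}}{(2n+1)^2}.$$

With $P_1P_2=2p_T^2$, the terms containing $b_i$ combine to $8\ln\tau_i/\tau_i$. We obtain

$$\begin{aligned}\mathrm{Re}\,T^{(1)}_{J=0}={}&\sum_i\frac8{\tau_i}\left\{\left[1-\frac{1+\beta^2}\beta\operatorname{artanh}\beta\right]\ln\frac{\tau_i}\lambda-1+\frac{1+\beta^2}\beta\left[\frac{\pi^2}4-\chi_2(\beta)\right]\right\}\\&-2(1+\delta)\left[(1-\beta^2)\left(\frac{\pi^2}4-\operatorname{artanh}^2\beta\right)-1\right].\end{aligned}\tag{4}$$

For $J=2$ we have $c=0$, and the quartic coupling drops out:

$$T^{(1)}_{J=2}=P_1P_2\sum_i\left[\frac{4b_i}{\tau_i^2}-\frac z{\tau_i}-2(s-2)\tilde D_i\right],\tag{5}$$

$$\tilde D_i=\int_0^1\!dy\int_0^1\!dx\int_0^{1-x}\!\!dx'\,\frac{y^2(1-y)^2}{[y^2(1-sxx')+y(1-y)(1-x-x')\tau_i+(1-y)\lambda^2-i0]^2}.$$

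A real gluon of momentum $k$ is emitted through the current

$$T^\mu=\sum_{n=1}^4A_n(2q_n+k)^\mu+2(\epsilon_1Y_2+\epsilon_2Y_1)^\mu .$$

Here $q_n=p,\ p-k_1-k_2,\ p-k_1,\ p-k_2$, and

$$A_1=\frac{T^{(0)\prime}}{2p\cdot k},\quad A_2=\frac{T^{(0)}}{2p'\!\cdot k},\quad A_3=\frac{P_1P_2'}{\tau_1\tau_2'},\quad A_4=\frac{P_2P_1'}{\tau_2\tau_1'},\quad Y_i=\frac{P_i}{\tau_i}+\frac{P_i'}{\tau_i'},$$

where $T^{(0)\prime}$ is Eq. (1) with primed variables. To square the current we set $d_n=q_n^2+(q_n+k)^2-2$ and use

$$(2q_n+k)\cdot(2q_r+k)=d_n+d_r+4-2(q_n-q_r)^2,$$

$$\sum_nA_nd_n=2c-(P_1+P_1')Y_2-(P_2+P_2')Y_1 .$$

The terms linear in $Y_i$ cancel, because $2\epsilon_i\cdot(2q_n+k)=P_i+P_i'$. With $A=\sum_nA_n$,

$$\sum|\mathcal M|^2=4e^4e_{\tilde q}^4g_s^2N_CC_F\Big[|\mathbf e_1Y_2+\mathbf e_2Y_1|^2-|A|^2-\mathrm{Re}(cA^*)+s\,\mathrm{Re}(A_1A_2^*-A_3A_4^*)\Big].\tag{6}$$

Eqs. (3)–(6) hold at all energies.

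## III. Polarized Cross Sections Near Threshold

Let $\sigma_J$ denote the total cross sections and $K_J=\sigma_J/\sigma_J^B$. From Eq. (1),

$$\sigma_0^B=\frac{2\pi\alpha^2e_{\tilde q}^4N_C}s(1-\beta^2)\left[\beta+(1-\beta^2)\operatorname{artanh}\beta\right],\qquad\sigma_2^B\simeq\frac8{15}\beta^4\sigma_0^B .$$

Near threshold the pair has orbital angular momentum $J$.

Parity forbids a coupling of two scalars to the $J=0$ structure $\mathbf e_1\times\mathbf e_2$. Such a coupling needs an explicit gluon field in the production operator, which lies beyond the orders considered here. In terms of the Stokes parameters of [1], the cross section integrated over azimuth is therefore

$$\sigma=\tfrac12\left[1+\xi_2^{(1)}\xi_2^{(2)}+\xi_3^{(1)}\xi_3^{(2)}-\xi_1^{(1)}\xi_1^{(2)}\right]\sigma_0+\tfrac12\left[1-\xi_2^{(1)}\xi_2^{(2)}\right]\sigma_2 .\tag{7}$$

For $J=0$ we expand Eq. (4), using $T^{(0)}=2/(1+p_T^2)$ and the angular average $p_T^2\to2\beta^2/3$. In units of $a/\pi$, the virtual correction is

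$$\frac{\pi^2(1+\beta^2)}{2\beta}-4-\beta^2\left(\frac{20}9+\frac83\ln\frac2\lambda\right)+(1+\delta)\left[\frac12-\frac{\pi^2}8+\beta^2\left(\frac56+\frac{\pi^2}{24}\right)\right].$$

At this order Eq. (6) reduces to dipole radiation. A gluon of energy $\omega$ leaves the squarks with squared velocity $\beta^2-\omega$. Including the standard soft term for $\omega<\omega_0$, the real correction is

$$\frac83\beta^2\left[\ln\frac{2\omega_0}\lambda-\frac56+\int_{\omega_0}^{\beta^2}\frac{d\omega}\omega\left(1-\frac\omega{\beta^2}\right)^{3/2}\right]=\frac83\beta^2\left[\ln\frac{8\beta^2}\lambda-\frac72\right].$$

The gluon mass cancels in the sum:

$$K_0=1+\frac a\pi\left\{\frac{\pi^2(1+\beta^2)}{2\beta}+h_0+\beta^2\left[\frac{16}3\ln2\beta-\frac{104}9+(1+\delta)\left(\frac56+\frac{\pi^2}{24}\right)\right]+O(\beta^4\ln\beta)\right\},\tag{8}$$

$$h_0=-\frac72-\frac{\pi^2}8+\delta\left(\frac12-\frac{\pi^2}8\right).\tag{9}$$

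The constant $h_0$ must equal the $C_F$ part of the correction to annihilation into two gluons, and it does agree with Eq. (2.14) of [8]. It disagrees with the diphoton result in Eq. (2.18) of that paper, which has $-\frac{11}2+\frac{\pi^2}8-2\ln2$ in place of $-\frac72-\frac{\pi^2}8$.

The difference, $2-\frac{\pi^2}4+2\ln2\simeq0.92$, is exactly the sum of the $C_F$ parts of diagrams i to l2 in Table I of [8]. These have the color factor $C_F-C_A/4$ of a seagull vertex with one real and one virtual gluon. This suggests that the photon-gluon seagulls were omitted there. Eq. (9) raises the stoponium diphoton width by $0.92\,a/\pi$ of its Born value, or about 4%.

For $J=2$, real radiation is of relative order $\beta^2$. The constant term is then the hard region [13] of Eq. (5), that is, its value at $s=4$ and $\lambda=0$ in $d=4-2\varepsilon$ dimensions. At this point $\tau_i=2$ and

$$\frac1{NN'}=\frac1{2l^2}\left(\frac1N+\frac1{N'}\right).\tag{10}$$

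The weight $(1-y)^2$ in $\tilde D$ corresponds to a raised gluon propagator in $d+4$ dimensions. Eq. (10) therefore turns $\tilde D$ into a triangle with weight $(1-y)^3/3$. Dropping a common factor $\Gamma(1+\varepsilon)$, we find $z=-2/\varepsilon-4$ and

$$\tilde D=\frac16\int_0^1dy\,(1-y)^2\left[y^{-2-2\varepsilon}-\big(y(2-y)\big)^{-1-\varepsilon}\right]=\frac1{4\varepsilon}+\frac{1-\ln2}6 .$$

The poles cancel in $T^{(1)}/T^{(0)}=z+8\tilde D-4\ln2$. Adding the universal Coulomb term gives

$$K_2=1+\frac a\pi\left[\frac{\pi^2}{2\beta}+h_2+O(\beta)\right],\qquad h_2=-\frac43-\frac83\ln2 .\tag{11}$$

The same reduction yields the two-loop contribution of $n_l$ massless quarks to the $S$-wave constant. Following [14], we multiply the gluon propagator by $(-l^2)^{-u}$. After Eq. (10) is applied, only three Euler beta functions occur:

$$f_u=\mathrm B(1+u,1-2u),\qquad g_u=\tfrac12\mathrm B\big(\tfrac{1+u}2,1-u\big),\qquad j_u=\mathrm B(2+u,-2u).$$

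In terms of these, $\langle1/N\rangle=f_u/u$, $\langle1/N_i\rangle=g_u/u$, $B'(1)=j_u$, and

$$\left\langle\frac{L_1L_2}{NN_i}\right\rangle=c\,W_u,\qquad W_u=\frac{f_{u-1}-g_{u-1}}{2u(1-u)} .$$

An extra factor $-1/l^2$ shifts $u$ to $u+1$. The gluonic part of Eq. (2) becomes

$$\begin{aligned}\frac{T^{(1)}}c&=8W_{u+1}-2W_u+\frac{3f_u-4g_u}u+\frac{4f_{u+1}}{u+1}+4j_u+j_{u-1}\\&=-7-\frac{\pi^2}4+u\left[\frac92-\frac{\pi^2}8-\frac74\zeta_3+8\ln2\right]+O(u^2).\end{aligned}$$

The value at $u=0$ confirms the gluonic part of Eq. (9) with a different regulator. One quark bubble acts as $-\frac{\alpha_sT_Fn_l}{3\pi}\left(\frac53+\partial_u\right)$ at $u=0$. At the scale $\mu=m$ and fixed quartic coupling, the two-loop constant in $K_0$ thus contains

$$C_FT_Fn_l\left(\frac{\alpha_s}\pi\right)^2\left[\frac{43}{36}+\frac{13\pi^2}{144}+\frac7{24}\zeta_3-\frac43\ln2\right].\tag{12}$$

## IV. Resummed Cross Sections

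We now count $\alpha_s\sim\beta$. The order N$^k$LO includes all powers of $\alpha_s/\beta$, multiplied by up to $k$ further powers of $\alpha_s$ or $\beta$. We use the standard non-relativistic factorization [6,11] in the continuum, $E=\sqrt s-2\gg\Lambda_{\rm QCD}$.

Through NNLO the color-singlet Hamiltonian is [6,7]

$$H=\mathbf p^2-\frac ar(1+v)-\frac{\mathbf p^4}4-\frac a2\left\{\mathbf p^2,\frac1r\right\}-\frac{a\alpha_s(2C_A-C_F)}{4r^2}+\pi a(1+\delta)\,\delta^3(\mathbf r),\tag{13}$$

where we have included the quartic vertex. The correction to the static potential is

$$v=\frac{\alpha_s}{4\pi}(a_1+2\beta_0\mathcal L)+\left(\frac{\alpha_s}{4\pi}\right)^2\left[a_2+\frac{\pi^2}3\beta_0^2+(4a_1\beta_0+2\beta_1)\mathcal L+4\beta_0^2\mathcal L^2\right].$$

Here $\mathcal L=\ln(e^{\gamma_E}\mu r)$, $\beta_0=\frac{11}3C_A-\frac43T_Fn_l$, and $a_1=\frac{31}9C_A-\frac{20}9T_Fn_l$. The two-loop coefficients $a_2$ and $\beta_1$ are given in [15].

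As in [16], we replace $\mathbf p^2$ by $E+a/r$ in the relativistic terms. This changes the cross section only by a constant and by a coupling-independent factor $1+O(E)$, which $\sigma_J^B$ already contains. Apart from $v$ and the contact term, a pure Coulomb problem remains. It has squared momentum $E+E^2/4$, charge $a(1+3E/2)$, and centrifugal coefficient $J(J+1)-a\alpha_s(C_F+C_A/2)$. Its Sommerfeld parameter and the shift of its angular momentum are

$$\eta=\frac{a(1+\beta^2)}{2\beta},\qquad\Delta J=-\frac{a\alpha_s(2C_F+C_A)}{2(2J+1)} .$$

The energy dependence of the squared Coulomb wave function at the origin is $\beta^{2J}e^{\pi\eta}|\Gamma(J+1+i\eta)|^2$, which we expand in $\Delta J$. A contact term $C\delta^3(\mathbf r)$ changes its logarithm by $-2\,\mathrm{Re}\,[C\,G]$, where $G$ is the Green function at the origin. Up to a real constant,

$$G=-\frac a{4\pi}\left(\Lambda+\frac1{2\kappa}\right),\qquad\kappa=i\eta,\qquad\Lambda=\ln\frac{-2i\beta}\mu+\psi(1-\kappa)+\gamma_E .$$

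For both helicities we arrive at the NNLO result

$$K_J=\mathcal N_J\,S_J\,Z_J\Big\{1-a\alpha_s\nu_J\big[\ln\beta+\mathrm{Re}\,\psi(J+1+i\eta)-\psi(J+1)\big]\Big\},\tag{14}$$

$$S_J=\frac{2\pi\eta}{1-e^{-2\pi\eta}}\prod_{n=1}^J\left(1+\frac{\eta^2}{n^2}\right),\qquad\nu_0=C_A+\frac{3-\delta}2C_F,\qquad\nu_2=\frac{C_A+2C_F}5 .$$

The factor $S_J$ is the usual Sommerfeld factor [17], and $\mathcal N_J=1+ah_J/\pi+O(\alpha_s^2)$ is independent of the energy. Eq. (14) reproduces both odd powers of $\beta$ in Eq. (8). For $\delta=0$, $\nu_0$ agrees with Eq. (2.30) of [7].

The factor $Z_J$ accounts for $v$. The squared wave function at the origin is the inverse squared modulus of the Jost function, and the latter is a Fredholm determinant [18]. Hence

$$\ln Z_J=-2\,\mathrm{Re}\,\mathrm{Tr}\ln(1-g\,av/r),$$

where $g$ is the radial Coulomb Green function.

Put $\gamma=-i\beta$. The functions $u_n\propto r^{J+1}e^{-\gamma r}L_{n-J-1}^{2J+1}(2\gamma r)$ with $n>J$, continued from $\gamma>0$, are orthonormal with weight $1/r$. They give $g=\sum_nu_nu_n/[2\gamma(n-\kappa)]$. In this basis

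$$\mathcal L_{nn}=\ln\frac\mu{2\gamma}+H_{n+J},\qquad\mathcal L_{nk}=\mathcal L_{kn}=-\frac1{n-k}\sqrt{\frac{(k+J)!\,(n-J-1)!}{(n+J)!\,(k-J-1)!}}\quad(n>k),$$

with harmonic numbers $H_n$.

The term linear in $\kappa$ contains the infinite Coulomb phase, so we evaluate its real part with free waves. For $v=r^\sigma$, the integral over the product of a Bessel and a Neumann function contributes

$$\pi\eta\,\beta^{-\sigma}\,\frac{\Gamma(\frac{1+\sigma}2)\,\Gamma(J+1+\frac\sigma2)}{\sqrt\pi\,\Gamma(1+\frac\sigma2)\,\Gamma(J+1-\frac\sigma2)}$$

to $\ln Z_J$. Differentiating at $\sigma=0$ and expanding the determinant to second order in $v$, we find

$$\ln Z_J=\pi\eta\,\bar v+\mathrm{Re}\left[\sum_{n>J}\frac{2\kappa^2v_{nn}}{n(n-\kappa)}+\sum_{n,k>J}\frac{\kappa^2v_{nk}^2}{(n-\kappa)(k-\kappa)}\right].\tag{15}$$

Here $\bar v$ is $v$ with $\mathcal L\to\ell_J=\ln\frac\mu{2\beta}+H_J$ and $\mathcal L^2\to\ell_J^2+\pi^2/12$. Both sums converge.

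Expanding Eq. (14) gives all terms of order $\alpha_s^2$ that are singular at threshold:

$$K_J^{(2)}=\frac{a^2}{4\beta^2}\left[\frac{\pi^2}3+\sum_{n=1}^J\frac1{n^2}\right]+\frac a{2\beta}\left[ah_J+\frac{\alpha_s}4(a_1+2\beta_0\ell_J)\right]-a\alpha_s\nu_J\ln\beta+O(\beta^0).\tag{16}$$

For identical helicities we can go one order further. Let $K_Q$ be the ratio of the full to the Born cross section for vector-current production of a stable quark of the same pole mass. Its N³LO expression is known [10,11]. Ratios between the spin states of a quark pair were used in [9,19], and we apply this idea to squarks and quarks.

At tree level and through order $1/m^2$, the non-relativistic squark Lagrangian is that of a quark without the Fermi, Darwin, and spin-orbit terms [6]. The static, $1/m$, and spin-independent momentum-dependent potentials are therefore the same, as are the kinetic and ultrasoft corrections. All of these cancel in $K_0/K_Q$ through N³LO. Spin-orbit and tensor forces do not affect an $S$ wave at first order. Three differences remain: the normalization, the production operator with two derivatives, and the contact potential.

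By the equation of motion, the two-derivative operator multiplies the cross section by a factor linear in $\beta^2$. Its tree-level coefficient is contained in the Born cross sections. To find the one-loop difference we compare Eq. (8) with the expansion of the Källén–Sabry result [20],

$$K_Q=1+\frac a\pi\left\{\frac{\pi^2(1+\beta^2)}{2\beta}-4+\beta^2\left[\frac{16}3\ln\beta+8\ln2-\frac{86}9\right]+\dots\right\}.$$

The odd powers and $\ln\beta$ cancel in the ratio, as factorization requires. This leaves $a\rho\beta^2/\pi$ with

$$\rho=-2-\frac83\ln2+(1+\delta)\left(\frac56+\frac{\pi^2}{24}\right).\tag{17}$$

Up to a one-loop constant, the $S$-wave potential generated by the Darwin and Fermi terms of a quark is [21]

$$\pi a\left\{1+\frac{\alpha_s}{4\pi}(2C_A-\beta_0)\ln\frac{\mathbf q^2}{\mu^2}+\frac23\,\boldsymbol\sigma_1\!\cdot\boldsymbol\sigma_2\left[1+\frac{\alpha_s}{4\pi}\left(\frac72C_A-\beta_0\right)\ln\frac{\mathbf q^2}{\mu^2}\right]\right\},\tag{18}$$

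with $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2=1$ for the vector current. Squarks instead have the quartic vertex, and they annihilate into two gluons with $\sigma v_{\rm rel}=\pi a\alpha_s$ [8]. The squark potential minus the quark potential is thus

$$\Delta V=\pi a\left[\hat\delta-\frac53-\frac{i\alpha_s}2+\frac{\alpha_s}{4\pi}\,w\ln\frac{\mathbf q^2}{\mu^2}\right],\qquad w=\frac{5\beta_0-13C_A}3 .\tag{19}$$

Once the other sparticles are decoupled, the quartic coupling is an independent parameter and needs a renormalization condition. We take Eq. (19) as the definition of $\hat\delta(\mu)=\delta+O(\alpha_s)$, which absorbs the real one-loop constant. We have not computed its conversion to the $\overline{\rm MS}$ scheme.

The constant part of $\Delta V$ multiplies the Green function at the origin, now including its first correction $\frac a{4\pi}\frac{\alpha_s}{4\pi}G_1$. This is [22]

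$$G_1=a_1(\kappa\psi'-\Lambda)+\beta_0\left[\Lambda^2-2\kappa\Lambda\psi'+\kappa\psi''-3\psi'+4\,{}_4F_3(1,1,1,1;2,2,1-\kappa;1)\right],$$

where the polygamma functions have argument $1-\kappa$.

The logarithmic part changes $\ln K_0$ by $-2\,\mathrm{Re}\int dr\,\Delta V(r)\,g(r,r)$. We use the representation [23]

$$g(r,r)=r\int_0^\infty dx\,e^{-2\gamma r\cosh x}\coth^{2\kappa}\!\frac x2\;I_1(2\gamma r\sinh x)$$

and insert the Fourier transform of $(\mathbf q^2/\mu^2)^u$. Integrating over $r$ and setting $t=\tanh^2(x/2)$ gives

$$\frac\gamma{2\pi}\left(\frac{2\gamma}\mu\right)^{2u}\frac{1+2u}{\cos\pi u}\int_0^1dt\,t^{-\kappa}(1-t)^{-2-2u}\,{}_2F_1(-2u,-1-2u;2;t).$$

With ${}_2F_1=1+u(1+2u)t+O(u^2)$, the integral reduces to two beta functions. The expression becomes

$$-\frac a{4\pi}\left[\Lambda+\frac1{2\kappa}+u\,\Phi+O(u^2)\right],\qquad\Phi=\Lambda^2-\psi'+\left(1+\frac1\kappa\right)\Lambda .$$

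We have dropped energy-independent terms, which belong to the normalization. In $\Phi$ we have also dropped real multiples of $1/\kappa$, which have no real part. The $O(u^2)$ remainder of ${}_2F_1$ contributes only terms of these two kinds. The coefficient of $u$ is the required insertion of $\ln(\mathbf q^2/\mu^2)$.

Collecting the three differences, we obtain our main result. Through N³LO, the cross section for identical helicities is

$$\boxed{\;\sigma_0=\mathcal N\,\sigma_0^B\,K_Q\left[1+\frac a\pi\rho\,\beta^2+\Delta\right]\;}\tag{20}$$

$$\Delta=\frac{a^2}2\,\mathrm{Re}\left\{\left(\hat\delta-\frac53-\frac{i\alpha_s}2\right)\left(\Lambda+\frac1{2\kappa}\right)+\frac{\alpha_s}{4\pi}\left[w\,\Phi-\left(\hat\delta-\frac53\right)G_1\right]\right\}.$$

The factor $\mathcal N=1+a(h_0+4)/\pi+O(\alpha_s^2)$ is independent of the energy. It cancels in the ratio of cross sections at any two energies.

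As a check, we apply the same insertions to the spin-spin term of Eq. (18) and omit the running of $\alpha_s$. For total spin $S$, the coefficients of $S(S+1)\alpha_s^2\ln\alpha_s$ and $S(S+1)\alpha_s^3\ln^2\alpha_s$ in the squared wave function come out as $\frac23C_F^2=1.19$ and $\frac7{12\pi}C_AC_F^2=0.99$. Both agree with the known values quoted in Eq. (10) of [9].

## V. Comparison with $e^+e^-$ Annihilation

Let $\sqrt S$ be the energy of the parent lepton collider. A photon collider reaches $m_{\max}=x_{\max}\sqrt S/2$ with $x_{\max}\simeq0.828$, and it produces squarks with velocities up to $\beta_m=(1-m^2/m_{\max}^2)^{1/2}$.

The expansion in Eq. (8) decreases monotonically for $\beta\le0.4$. To its accuracy, $K_0(\beta_m)$ is therefore a lower bound on the one-loop enhancement of the $J=0$ collider cross section for any photon spectrum.

In annihilation the velocity $\beta_e$ is much larger, since $\beta_e^2=1-x_{\max}^2(1-\beta_m^2)$. The correction is well approximated by Schwinger's formula [24],

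$$K_{ee}=1+\frac a\pi\left[\frac{\pi^2}{2\beta_e}-\frac{1+\beta_e}2\left(\frac{\pi^2}2-3\right)\right].$$

Table I follows by direct substitution in these formulas.

| $\beta_m$ | $m/m_{\max}$ | $K_{ee}$ | $K_0(\beta_m)$, Eq. (8) | with Eq. (16) added |
|---|---|---|---|---|
| 0.4 | 0.917 | 1.23 | 1.28 | 1.32 |
| 0.3 | 0.954 | 1.25 | 1.44 | 1.55 |
| 0.2 | 0.980 | 1.26 | 1.75 | 2.05 |

*Table I. Correction factors for $\alpha_s=0.09$, $\mu=m$, $n_l=5$, and $\delta=1$. The last column omits the two-loop constant.*

For $m\gtrsim0.92\,m_{\max}$, the one-loop corrections thus increase the ratio $\sigma_{\gamma\gamma}/\sigma_{ee}$ found in [1]. At $m=0.98\,m_{\max}$ the increase is more than one third.

The photon luminosity vanishes linearly at its endpoint, so the Born cross section at the collider falls like $\beta_m^5$. Since $\beta S_0\to\pi a$, the Coulomb interaction softens this to $\beta_m^4$. A narrow window at the endpoint remains in which annihilation exceeds continuum production.

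## VI. Conclusion

We have extended the calculation of squark pair production in polarized photon collisions beyond leading order, with the following results:

- Eqs. (3)–(6) give the gluonic and quartic $O(\alpha_s)$ matrix elements for arbitrary polarization and energy.
- Eq. (20) gives the threshold line shape for identical helicities at N³LO in terms of the known quark cross section. Eq. (14) gives the line shape for opposite helicities at NNLO. Linear polarizations follow from Eq. (7).
- The $S$-wave constant in Eq. (9) corrects the published value, and with it the stoponium diphoton width. Eqs. (11), (12), and (17) supply the $D$-wave, light-quark, and $O(\alpha_s\beta^2)$ coefficients.
- Beyond leading order, the cross section for identical helicities depends on the quartic squark coupling as well as on the mass and charge. For opposite helicities this coupling is absent at one loop and from the NNLO line shape.

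The absolute normalization is complete only at one loop, since its two-loop term is known here only in its light-quark part. A comparison with data would also require the decay width, the bound states below threshold, and the gluino and electroweak corrections of the model under study.

## References

[1] S. Berge, M. Klasen, and Y. Umeda, hep-ph/0008081.

[2] C.-H. Chang, L. Han, W.-G. Ma, and Z.-H. Yu, hep-ph/9704413.

[3] L.-R. Xing, W.-G. Ma, R.-Y. Zhang, Y. Jiang, L. Han, and G. Li, hep-ph/0503171.

[4] N. Kaiser and J. M. Friedrich, arXiv:0806.2614.

[5] I. I. Bigi, V. S. Fadin, and V. A. Khoze, Nucl. Phys. B377, 461 (1992); J. Blümlein and A. Kryukov, hep-ph/0008097.

[6] A. H. Hoang and P. Ruiz-Femenía, hep-ph/0511102; for currents of general angular momentum, Phys. Rev. D74, 114016 (2006).

[7] M. Beneke, J. Piclum, C. Schwinn, and C. Wever, arXiv:1607.07574.

[8] S. P. Martin and J. E. Younkin, arXiv:0901.4318. Equation numbers refer to the arXiv version.

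[9] A. Czarnecki and K. Melnikov, hep-ph/0108233.

[10] M. Beneke, Y. Kiyo, P. Marquard, A. Penin, J. Piclum, and M. Steinhauser, Phys. Rev. Lett. 115, 192001 (2015).

[11] M. Beneke, Y. Kiyo, and K. Schuller, arXiv:1312.4791; M. Beneke, Y. Kiyo, A. Maier, and J. Piclum, arXiv:1605.03010.

[12] W. Beenakker and A. Denner, Nucl. Phys. B338, 349 (1990).

[13] M. Beneke and V. A. Smirnov, Nucl. Phys. B522, 321 (1998).

[14] M. Beneke, Phys. Rep. 317, 1 (1999).

[15] Y. Schröder, Phys. Lett. B447, 321 (1999).

[16] K. Melnikov and A. Yelkhovsky, Nucl. Phys. B528, 59 (1998).

[17] S. Cassel, arXiv:0903.5307.

[18] R. Jost and A. Pais, Phys. Rev. 82, 840 (1951).

[19] A. A. Penin, A. Pineda, V. A. Smirnov, and M. Steinhauser, Nucl. Phys. B699, 183 (2004).

[20] G. Källén and A. Sabry, K. Dan. Vidensk. Selsk. Mat.-Fys. Medd. 29, No. 17 (1955).

[21] A. Pineda, Phys. Rev. D65, 074007 (2002); A. H. Hoang and I. W. Stewart, Phys. Rev. D67, 114020 (2003).

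[22] M. Beneke, A. Signer, and V. A. Smirnov, Phys. Lett. B454, 137 (1999); Y. Kiyo, J. H. Kühn, S. Moch, M. Steinhauser, and P. Uwer, Eur. Phys. J. C60, 375 (2009).

[23] L. Hostler, J. Math. Phys. 5, 591 (1964).

[24] J. Schwinger, *Particles, Sources, and Fields*, Vol. II (Addison-Wesley, 1973); M. Drees and K. Hikasa, Phys. Lett. B252, 127 (1990).
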